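\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{The multiple return times theorem along fractional powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c>1$ be a noninteger. We prove that Bourgain's return times theorem,
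and Rudolph's extension of it to any number of systems, hold along the
sequence $\fl{n^c}$. That is, for bounded functions $f_1,\ldots,f_k$ the
averages
\[
\frac1N\sum_{n=1}^N f_1(T_1^{\fl{n^c}}x_1)\cdots f_k(T_k^{\fl{n^c}}x_k)
\]
converge almost everywhere, and the exceptional set of $x_i$ does not depend
on the later systems. The limit is the same as along the integers. For two
systems we allow $f_i\in L^{p_i}$ with $p_1,p_2>1$ and $1/p_1+1/p_2<3/2$. The
proof is a quantitative comparison of the sum over $n$ with an integral,
uniform over all systems.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{system} $(X,\mu,T)$ we mean a standard probability space with an
invertible measure-preserving transformation. Let $f\in L^\infty(X)$. Wiener
and Wintner \cite{WW} found a set of points $x$ of full measure on which the
averages of $f(T^nx)e^{2\pi in\theta}$ converge for all $\theta$ at once.
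Bourgain's return times theorem \cite{Bou} replaces the rotation by an
arbitrary second system, and Rudolph \cite{Rud} treated the averages
\begin{equation}\label{eq:classical}
\frac1N\sum_{n=1}^N f_1(T_1^nx_1)\cdots f_k(T_k^nx_k)
\end{equation}
for every $k$. The content of these theorems is the order of the
quantifiers. We say that a statement holds \emph{successively almost
everywhere} if
\begin{quote}
for every system $(X_1,\mu_1,T_1)$, every $f_1$ and almost every $x_1$,\\
for every system $(X_2,\mu_2,T_2)$, every $f_2$ and almost every $x_2$,
\dots,\\
for every system $(X_k,\mu_k,T_k)$, every $f_k$ and almost every $x_k$,
\end{quote}
the statement is true. Rudolph's theorem says that, for bounded functions,
\eqref{eq:classical} converges successively almost everywhere. When $k=2$ the
same holds for $f_i\in L^{p_i}(X_i)$ with
\begin{equation}\label{eq:range}
1<p_1,p_2\le\infty,\qquad 1/p_1+1/p_2<3/2,
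\end{equation}
by a theorem of Demeter \cite{Dem} which extends the work of Demeter, Lacey,
Tao and Thiele \cite{DLTT}. See \cite{AP} for a survey.

This paper is about whether these theorems survive when $n$ is replaced by
the sparse sequence $\fl{n^c}$. There are two groups of results.

\begin{enumerate}
\item[1.] {\bf Return times theorems.} The answer is positive for every
noninteger $c>1$ and every number of systems, see Theorems \ref{thm:main} and
\ref{thm:Lp}.
\item[2.] {\bf Comparison with continuous averages.} The average along
$\fl{n^c}$ differs from its continuous analogue by
$O(\exp(-(\log N)^\kappa))$, in a seminorm that respects the order of the
quantifiers, see Theorem \ref{thm:comp}.
\end{enumerate}

\subsection{Return times theorems}

\begin{thm}\label{thm:main}
Let $c>1$ be a noninteger and let $k\ge1$. For bounded functions
$f_1,\ldots,f_k$, successively almost everywhere, the limit
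\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N
f_1(T_1^{\fl{n^c}}x_1)\cdots f_k(T_k^{\fl{n^c}}x_k)
\]
exists and equals the limit of \eqref{eq:classical}.
\end{thm}

\begin{thm}\label{thm:Lp}
If $k=2$, then Theorem \ref{thm:main} holds for $f_i\in L^{p_i}(X_i)$ in the
range \eqref{eq:range}.
\end{thm}

Taking the second system to be a rotation, we obtain the Wiener--Wintner
theorem along $\fl{n^c}$ for every $f\in L^p(X)$, $p>1$. For integers
$c\ge2$ the two limits can differ already on finite cyclic systems.

The case $k=1$ of Theorem \ref{thm:main} is due to Wierdl \cite{Wie}; see
also \cite{BKQW}. For $k\ge2$ the closest earlier work known to us is that of
Daskalakis \cite{Das}, who proved a double recurrence theorem along
$\fl{n^c}$ for $1<c<23/22$. He shows that the normalized indicator of the
sequence is close to a smooth weight in the Gowers norm $U^3$, and a bound of
this kind also gives the case $k=2$ in the same range. For $k$ systems that
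route needs the norm $U^{k+1}$. Degenerate cubes alone make this norm tend to
infinity once $1-1/c>(k+1)/(2^{k+1}-1)$. So it cannot pass $c=7/4$ when
$k=2$, and it cannot treat all $k$ for any fixed $c>1$.

\subsection{Comparison with continuous averages}
For a finitely supported $v:\Z\to\mathbb C$ put $\cN_0(v):=|\sum_mv(m)|$ and
\[
\cN_k(v):=\sup\int_X\cN_{k-1}\big(m\mapsto v(m)f(T^mx)\big)\,d\mu(x),
\]
the supremum being over all systems and all measurable $f$ with $|f|\le1$.
Each $\cN_k$ is a seminorm, and $\cN_k(v)\le\|v\|_{\ell^1}$. Define $v_N$ by
\[
\sum_mv_N(m)u(m)=\frac1N\sum_{n=1}^Nu(\fl{n^c})
-\frac1N\int_0^Nu(\fl{t^c})\,dt,\qquad u:\Z\to\mathbb C.
\]

\begin{thm}\label{thm:comp}
For every noninteger $c>1$ and every $k\ge1$ there is $\kappa>0$ such that
\[
\cN_k(v_N)\lesssim_{c,k}\exp\big(-(\log N)^\kappa\big),\qquad N\ge2.
\]
\end{thm}

For $k=1$ this follows from Plancherel's theorem, because exponential sums
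over $\fl{n^c}$ have a single major arc. That fact underlies the pointwise
theorems in \cite{Wie} and, for spherical averages, in \cite{ILMS}. For
larger $k$ we need the analogous statement for nilsequences multiplied by a
typical translate of an arbitrary function. This is Theorem \ref{thm:WW}.

\subsection{Structure of the paper}
Section \ref{sec:not} fixes notation and states the two deep results that we
quote from higher order Fourier analysis: the quasipolynomial inverse theorem
of Leng, Sah and Sawhney \cite{LSS}, and Leng's efficient form \cite{Leng} of
the equidistribution theorem of Green and Tao \cite{GT}.

In Section \ref{sec:gowers} we control our averages by a Gowers norm on
intervals of length almost $N^c$. We use Bergelson's PET induction \cite{Ber}
on Taylor polynomials, as in \cite{Fra2}, and track the coefficients in the
spirit of \cite{DKS}. This only gives control at a short scale. We then raise
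the scale in small steps, combining the dual--difference interchange of
Peluse and Prendiville \cite{PP} with the alternation between two functions
used by Frantzikinakis and Kuca \cite{FK} for seminorm smoothing.

In Section \ref{sec:WW} we compare sums and integrals of nilsequences. For a
fixed nilsystem, equidistribution along $\fl{n^c}$ is due to Frantzikinakis
\cite{Fra1}. Our nilsequences live on intervals where $t^{1/c}$ is
indistinguishable from a polynomial, and for them the comparison can fail. We
show that it fails only for few translates. Theorem \ref{thm:comp} is proved
in Section \ref{sec:comp}, and Theorems \ref{thm:main} and \ref{thm:Lp} in
Section \ref{sec:erg}.

\subsection{Open problems}
\begin{enumerate}
\item[1.] Does Theorem \ref{thm:comp} hold with a power saving for all $c$
and $k$?
\item[2.] For which Hardy field functions in place of $t^c$ does it hold?
Lemma \ref{lem:wronsk} uses the exact form of the inverse function.
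\end{enumerate}

\section{Notation and tools}\label{sec:not}

\subsection{Basic notation}
We write $e(z):=e^{2\pi iz}$, $\|z\|:=\operatorname{dist}(z,\Z)$ and
$[H]:=\{0,\ldots,H-1\}$. Averages are denoted by $\E$, complex conjugation
by $\mathcal C$, and the uniform probability measure on $[-\ell/2,\ell/2]$ by
$\pi_\ell$. A function is \emph{$1$-bounded} if its modulus is at most $1$.

\subsection{Parameters}
Fix a noninteger $c>1$ and an integer $r\ge1$. All implicit constants may
depend on them. Let $N$ be a large integer and set
\[
D:=\lceil2c\rceil,\quad K:=N^{1-\eps},\quad L:=N^{c-(2D+2)\eps},\quad
q:=N^A,\quad Y:=2\lceil(2N)^c\rceil,\quad\G:=\R/Y\Z.
\]
Here $\eps>0$ is small in terms of $c$ and $r$, and the integer $A$ is large
in terms of $c,r,\eps$.

A further parameter $\Delta$ satisfies
$3\le\Delta\le\exp((\log N)^\kappa)$. We write $a\lessapprox b$ if
$a\le\exp((\log\Delta)^C)\,b$ for a constant $C$, and $a\approx b$ if
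$a\lessapprox b\lessapprox a$. A number $a$ is \emph{large} if
$|a|\gtrapprox1$. The exponents $C$ in a conclusion may depend on those in
the hypotheses. Only boundedly many exponents occur, and $\kappa$ is chosen
last, so that $\exp((\log\Delta)^C)=N^{o(1)}$ for all of them. Thus errors
which save a fixed power of $N$ can be discarded.

For $\tau\in[0,1]$ define measures on $[N^c,(2N)^c]$ by
\[
\nu_\tau:=\frac1N\sum_{N<n\le2N}\delta_{(n-\tau)^c},\qquad
\nu:=\nu_0,\qquad w:=\int_0^1\nu_\tau\,d\tau,\qquad\sigma:=\nu-w.
\]
The measure $w$ has density $t^{1/c-1}/(cN)$. For every interval $J$,
\begin{equation}\label{eq:mass}
|\sigma(J)|\lesssim N^{-1},\qquad(\nu+w)(J)\lesssim|J|N^{-c}+N^{-1}.
\end{equation}
Let $D_0:=\lceil(c+1)/\eps\rceil$. For $x\in\R$, $\tau\in[0,1]$ and an
interval $I\subset[N,2N]$ of length $O(K)$, there is $p\in\Z[n]$ of degree at
most $D_0$ with
\begin{equation}\label{eq:round}
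|p(n)-q(x+(n-\tau)^c)|\lesssim q/N
\quad\text{for all real $n$ with }\operatorname{dist}(n,I)\le1.
\end{equation}
To see this, round the coefficients of the Taylor polynomial at an integer
near $I$, and use $A\ge D_0+1$.

\subsection{Box norms}
A function on $\G$ is \emph{$\la$-smooth} if it is $1$-bounded with Lipschitz
constant $\lessapprox N^{-\la}$, and \emph{regular} if it is $0$-smooth. For
$h^0,h^1\in\R^s$ put
\[
\partial_{h^0,h^1}F(x):=\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}
F\big(x+h_1^{\omega_1}+\dots+h_s^{\omega_s}\big),\qquad
\|F\|_{\ell_1,\ldots,\ell_s}^{2^s}
:=\E_{h^0,h^1}\E_{x\in\G}\,\partial_{h^0,h^1}F(x),
\]
where the $h_i^0,h_i^1$ are independent with law $\pi_{\ell_i}$. If all
$\ell_i$ equal $\ell$ we write $\|F\|_{U^s(\ell)}$. Thus $U^s(Y)$ is the
Gowers norm of $\G$. These seminorms are translation invariant and symmetric
in the scales, and they do not decrease when a scale is appended. Since
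$\|F*\pi_{\ell'}\|_2\le\|F*\pi_\ell\|_2+O(\ell/\ell')$ for $1$-bounded $F$, a
large box norm remains large when a scale is divided by a power of $N$.

We shall use the box Cauchy--Schwarz inequality: if $b_i(h)$ is $1$-bounded
and independent of $h_i$, then for any product probability measure
\begin{equation}\label{eq:box}
\Big|\E_h\,\phi(h)\prod_{i=1}^sb_i(h)\Big|^{2^s}\le
\E_{h^0,h^1}\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}
\phi(h_1^{\omega_1},\ldots,h_s^{\omega_s}).
\end{equation}

\subsection{Nilsequences}
We follow the conventions of \cite{Leng,LSS} for filtered nilmanifolds,
complexity and height. A \emph{$\Delta$-nilsequence} is a sequence
$\xi(m)=\Phi(g(m)\Gamma)$, where $G/\Gamma$ has dimension at most
$\log\Delta$ and complexity at most $\Delta$, the sequence $g$ is polynomial,
and $\Phi$ is $1$-bounded with Lipschitz norm at most $\Delta$. A
\emph{nilsequence} is a $\Delta'$-nilsequence of bounded degree with
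$\Delta'\lessapprox1$.

Let $G_{(s)}$ denote the lower central series. We say that $\xi$ has
\emph{step at most $s$} if $G_{(s+1)}$ is trivial. The step may be much
smaller than the degree. Shifts, conjugates and products respect bounds for
the degree and the step. If $p\in\Z[n]$ has degree at most $D_0$, then passing
from $\xi$ to $\xi\circ p$ multiplies the degree by at most $D_0$.

Suppose that $G$ has step at most $s$. We say that $\Phi$, or $\xi$, has
\emph{frequency} $\chi$ if $\Phi(zy)=e(\chi(z))\Phi(y)$ for $z\in G_{(s)}$,
where $\chi$ is a character of height $\lessapprox1$. A \emph{reducing
family} for $\chi$ is a family of at most $\dim G$ horizontal characters
$\eta:G\to\R$ of height $\lessapprox1$ such that
\[
\chi([\cdots[z_1,z_2],\ldots,z_s])=0
\quad\text{whenever }z_1,\ldots,z_s\in\textstyle\bigcap_\eta\ker\eta.
\]
For $s=1$ this means that $\chi$ vanishes on the common kernel. A real
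polynomial is \emph{tame} on a box if it is the sum of an integer-valued
polynomial and a polynomial whose oscillation on the convex hull of the box is
$\lessapprox1$. Equivalently, its smoothness norm is $\lessapprox1$.

We quote the following facts. All intervals and cubes in them have side at
least $N^{1/2}$, and $\delta>0$ is any prescribed number with
$\delta\gtrapprox1$.

\begin{enumerate}
\item[(N1)] \emph{Inverse theorem and its converse}
\cite[Theorem 1.2 and Appendix B]{LSS}. Let $d\ge1$ and let $f$ be
$1$-bounded on an interval $I\subset\Z$. Then $\|f\|_{U^{d+1}(I)}$ is large
if and only if $\E_{m\in I}f(m)\xi(m)$ is large for some nilsequence $\xi$ of
degree at most $d$.

\item[(N2)] \emph{Vertical Fourier analysis} (appendices of
\cite{Leng,LSS}). Up to a uniform error $\delta$, a nilsequence of step at
most $s$ is a sum of $\lessapprox1$ nilsequences on the same nilmanifold, each
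having a frequency. Also, for every $\chi$ of height $\lessapprox1$ there are
$\lessapprox1$ functions $\Phi_j$ with frequency $\chi$ and Lipschitz norm
$\lessapprox1$ such that $\sum_j|\Phi_j|^2=1$.

\item[(N3)] \emph{Leng's theorem} \cite{Leng}, in the form stated in
\cite[Section 5]{LSS}. Let $G/\Gamma$ and $\Phi$ be as for a nilsequence of
step at most $s$ with frequency $\chi$. Let $g$ be a polynomial sequence of
bounded degree in boundedly many variables. If $\Phi(g(\cdot)\Gamma)$ has
large mean on a cube, then $\chi$ has a reducing family for which every
$\eta\circ g$ is tame on that cube.

\item[(N4)] \emph{Factorization} (appendices of \cite{Leng,LSS}). Let
$\xi=\Phi(g(\cdot)\Gamma)$ have step at most $s$ and frequency $\chi$. Suppose
that $\chi$ has a reducing family for which every $\eta\circ g$ is tame on an
interval $I$. Then there is $\Delta'\lessapprox1$ such that, on each
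subinterval of length at most $|I|/\Delta'$, the sequence $\xi$ is within
$\delta$ of a sum of $\lessapprox1$ terms
$\ind_{m\equiv a\ (\mathrm{mod}\ b)}\xi'(m)$. Here $b\lessapprox1$, and $\xi'$
is a nilsequence of step at most $s-1$ and of no larger degree.
\end{enumerate}

In (N4) one writes $g=g_0g'\gamma$, with $g_0$ smooth, $\gamma$ rational and
$g'$ taking values in the common kernel $G'$. One then freezes $g_0$ and
$\gamma\Gamma$ and passes to $G'/G'_{(s)}$. If $s=1$, the $\xi'$ are
constants. If $s\ge2$, the congruence condition can be absorbed into $\xi'$.

\subsection{Smoothed nilsequences}
For a sequence $\xi$ and an integer $U\ge1$ define a function on $\R$ by
\[
\xi^\sharp_U(y):=\E_{u\in\Z,\,|u|\le U}\ \xi(\fl{qy}+u).
\]
Let $\Nil_d(\Delta)$ be the set of $\xi^\sharp_U$ with $q/\Delta\le U\le q$
and $\xi$ a $\Delta$-nilsequence of degree at most $d$. Elements of
$\Nil_d(\Delta')$ with $\Delta'\lessapprox1$ are \emph{smoothed
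nilsequences}. A real translate of $\xi_U^\sharp$ is the smoothing of a shift
of $\xi$, up to an error $O(1/U)$. Products are handled by the formula
\begin{equation}\label{eq:prod}
\psi^\sharp_U\,\xi^\sharp_{U'}=\E_{|u|\le U}\E_{|u'|\le U'}
\big(\psi(\cdot+u)\,\xi(\cdot+u')\big)^\sharp_V+O\big(V/\min(U,U')\big).
\end{equation}
For a complex measure $v$ with $|v|\le\nu+w$ put
\[
W_{d,\Delta}(F;v):=\E_{x\in\G}\sup_{\Xi\in\Nil_d(\Delta)}
\Big|\int F(x+t)\Xi(t)\,dv(t)\Big|.
\]

\begin{lem}\label{lem:dual}
Let $F$ be regular and $W_{d,\Delta}(F;v)$ large. Then there are a step
function $\G\ni x\mapsto\Xi_x\in\Nil_d(\Delta)$ and a regular function $F_1$
with the following properties.
\begin{itemize}
\item[(i)] $\E_x\int F_1(x+t)\Xi_x(t)\,dv(t)$ is large.
\item[(ii)] If $s\ge1$, $N^{1/2}\le\ell\le Y$ and $\|F_1\|_{U^{s+1}(\ell)}$
is large, then there are an interval $J\subset\R$ with $|J|\lesssim\ell$ and
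a smoothed nilsequence $\Psi$ of degree at most $s$ such that
\[
\int_\R\Big|\int\ind_J(x+t)\Psi(x+t)\Xi_x(t)\,dv(t)\Big|\,dx\gtrapprox\ell.
\]
\end{itemize}
\end{lem}

\begin{proof}
As $F$ is Lipschitz, near-extremizers $\Xi_x$ can be chosen piecewise
constant in $x$. After multiplying them by unimodular constants,
$\E_\G F\cD$ is large, where $\cD(y):=\int\Xi_{y-t}(t)\,dv(t)$ and
$|\cD|\le2$. Choose a sufficiently small $\rho\approx1$. Then $F*\pi_\rho$ is
close to $F$, so $\|\cD*\pi_\rho\|_2$ is large. The function
$F_1:=\frac12\overline{\cD*\pi_\rho*\pi_\rho}$ is regular and
$\E_\G F_1\cD=\frac12\|\cD*\pi_\rho\|_2^2$, which is (i).

For (ii), round the variables in the box norm to $q^{-1}\Z$ and fix suitable
$x$ and $h^1$. Every factor except $F_1(x+h^0_1+\dots+h^0_{s+1})$ is
independent of some $h_i^0$. Embed the ranges in a cyclic group of order
$\simeq q\ell$, absorb their indicators into the other factors and apply
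\eqref{eq:box}. This shows that $m\mapsto F_1(m/q)$ has large $U^{s+1}$ norm
on $qJ\cap\Z$, for an interval $J$ of length $\simeq\ell$. By (N1),
$|\int_J\overline{F_1(y)}\psi(\fl{qy})\,dy|\gtrapprox\ell$ for a nilsequence
$\psi$ of degree at most $s$. Move the two convolutions onto $\psi$, at a
cost $O(1)$ from the endpoints of $J$. Up to a negligible error, the result
is an average of smoothed shifts of $\psi$. One of them satisfies
$|\int_J\cD\Psi|\gtrapprox\ell$. Now insert the definition of $\cD$.
\end{proof}

\section{Proof of Proposition \ref{prop:gowers}. Gowers norm estimates}
\label{sec:gowers}

\begin{prop}\label{prop:gowers}
There is an integer $s_0\ge r$, depending only on $c,r,\eps$, with the
following property. If $F$ is regular and $W_{r,\Delta}(F;\sigma)$ is large,
then $\|F\|_{U^{s_0+1}(L)}$ is large.
\end{prop}

\subsection{Preliminary reductions}
For some $\tau$ the quantity $W_{r,\Delta}(F;\nu_\tau)$ is large. Hence there
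is an interval $I_0\subset(N,2N]$ of $\fl K$ integers such that
\[
\E_x\sup_{\Xi\in\Nil_r(\Delta)}
\big|\E_{n\in I_0}F(x+(n-\tau)^c)\,\Xi((n-\tau)^c)\big|
\]
is large. By \eqref{eq:round}, up to a negligible error,
$\Xi((n-\tau)^c)=\E_u\,\xi(p(n)+u)$ is an average of nilsequences of degree
at most $rD_0$. Put $d:=rD_0+1$. By (N1), the mean over $x$ of
$\|F(x+(\cdot-\tau)^c)\|_{U^d(I_0)}^{2^d}$ is large.

Expand this norm as a sum over $n$ and $h\in[-K,K]^d$. We may discard those
$h$ for which two of the numbers $\omega\cdot h$, $\omega\in\{0,1\}^d$, are
within $K/\Delta'$, provided that $\Delta'\lessapprox1$ is big enough. Fixing
one of the remaining $h$, we find that a form
\[
\Lambda(F_0,\ldots,F_m):=\E_{x\in\G}\E_{n\in I}\prod_{i=0}^mF_i(x+b_i(n)),
\qquad b_i(n):=(n+k_i)^c,
\]
is large, with each $F_i$ equal to $F$ or $\overline F$. Here $m=2^d-1$, the
set $I\subset I_0$ is an interval with $|I|\approx K$, and $|k_i|\lesssim K$
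and $|k_i-k_j|\approx K$ for $i\ne j$. Since $c\notin\Z$, for each fixed $l$
we have
\begin{equation}\label{eq:der}
|(b_i-b_j)^{(l)}|\approx N^{c-\eps-l}\quad\text{on }[N,2N],\qquad i\ne j.
\end{equation}
It suffices to prove the case $\la=0$ of the following statement.

\begin{quote}
$\mathbf P(\la)$: There is $s$ such that, if all $F_i$ are $\la$-smooth and
$\Lambda(F_0,\ldots,F_m)$ is large, then $\|F_i\|_{U^s(L)}$ is large for
every $i$.
\end{quote}

Write $L=N^{\la_*}$. For a fixed $\la>\la_*$, the statement $\mathbf P(\la)$
holds with $s=1$, because $F_i*\pi_L$ is then close to $F_i$. So it is enough
to show that
\begin{equation}\label{eq:descent}
\mathbf P(\la+\eps/2)\ \Longrightarrow\ \mathbf P(\la),\qquad0\le\la\le\la_*.
\end{equation}
From now on we fix such a $\la$ and put $\la':=\la+\eps/2$ and
$\ell:=N^{\la'}$.

\subsection{An estimate at a short scale}

\begin{lem}\label{lem:pet}
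There is $s=s(m,D)$ such that, if all $F_i$ are $\la$-smooth and
$\Lambda(F_0,\ldots,F_m)$ is large, then $\|F_i\|_{U^s(\ell)}$ is large for
every $i$.
\end{lem}

\begin{proof}
By symmetry we treat $i=0$.

\step1 Define $\rho$ by $N^{c-\eps}\rho^{D+1/2}=N^\la$, and put
$H:=\fl{\rho N}$. Then $N^{-1/2}\le\rho\le N^{-2\eps}$. Restrict $n$ to a
suitable interval $n_0+[H]\subset I$, shift $x$ by $b_0(n)$, and replace
$(b_i-b_0)(n_0+h)$ by its Taylor polynomial $P_i(h)$ of degree $D$. The error
is $\lessapprox N^\la\rho^{1/2}\le N^{\la-\eps}$, which is harmless for
$\la$-smooth functions. Thus
\[
\E_x\E_{h\in[H]}\prod_{i=0}^mF_i(x+P_i(h))\quad\text{is large.}
\]
Let $\theta_i$ be the coefficient of $h^D$ in $P_i$. By \eqref{eq:der},
$|\theta_i-\theta_j|\approx N^{c-\eps-D}$ for $i\ne j$.

\step2 We run the PET induction formally. Write
$\nabla_jP(h):=P(h+t_j)-P(h)$ and $\nabla_S:=\prod_{j\in S}\nabla_j$. An
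\emph{expression} is a finite formal sum $Q=\sum_{|S|<D}\nabla_SQ_S$, where
each $Q_S$ is an integer combination of the symbols $P_0,\ldots,P_m$. For
$Q\ne0$ put $\deg Q:=D-\min\{|S|:Q_S\ne0\}$. The terms with minimal $|S|$
form the \emph{leading part} of $Q$.

At each stage we have a finite family $\cF\ni P_0$ of expressions and a pivot
$Q_*\in\cF\setminus\{P_0\}$ with three properties.
\begin{itemize}
\item[(a)] $\E_t|\E_x\E_h\prod_{Q\in\cF}F_{Q,t}(x+Q(h))|$ is large, where the
$F_{Q,t}$ are $1$-bounded and $F_{P_0,t}=F_0$.
\item[(b)] For $Q,Q'\in\cF$, each $Q_S-Q'_S$ is zero or has the form
$P_i-P_j$.
\item[(c)] $\deg(P_0-Q_*)$ equals the diameter
$\max\{\deg(Q-Q'):Q,Q'\in\cF,\ Q\ne Q'\}$.
\end{itemize}
We start with $\cF=\{P_0,\ldots,P_m\}$ and $Q_*=P_1$.

Suppose that the diameter is at least $2$. Shift $x$ by $Q_*(h)$, remove
$F_{Q_*,t}$ by the Cauchy--Schwarz inequality, apply van der Corput's
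inequality in $h$, and shift back. The new variable $t_j$ is the difference
of two independent uniform elements of $[H_j]$, where $H_j\approx H$ and
$H_j/H$ is sufficiently small. We obtain (a) for
\[
\cF':=\{Q,\ Q+\nabla_j(Q-Q_*):Q\in\cF\setminus\{Q_*\}\}.
\]
Terms with $|S|=D$ are constant in $h$ and are absorbed into the functions.
Functions attached to equal expressions are multiplied together. By (c),
$\nabla_j(P_0-Q_*)\ne0$. So $|\cF'|\ge2$, and $F_0$ is still the only function
attached to $P_0$. Any difference of members of $\cF'$ has the form
$R+\nabla_jR'$, where $R$ and $R'$ are differences of members of $\cF$. Hence
(b) persists.

Among those $Q\in\cF'$ for which $\deg(Q-Q_*)$ takes its least value $d_*$,
choose as the new pivot one that maximizes $\deg(Q-P_0)$, with $\deg0:=0$. If
$d_*<\deg(P_0-Q_*)$, its distance from $P_0$ is the old diameter. Otherwise
every member of $\cF'$ is a candidate. In both cases (c) follows from the
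ultrametric inequality.

Let $n_d$ count the distinct leading parts of degree $d$ among the
expressions $Q-Q_*$. The procedure leaves $n_d$ unchanged for $d>d_*$ and
lowers $n_{d_*}$ by one. So $(n_D,\ldots,n_1)$ decreases lexicographically,
and we reach diameter $1$. Since the procedure is formal, the number of steps
depends only on $m$ and $D$.

\step3 Now $(Q-P_0)(h)=\gamma_Q(t)h+\text{const}$ for $Q\ne P_0$. By (b),
$\gamma_Q$ is a nonzero multilinear form of degree $D-1$ in $t$, and its
nonzero coefficients have the form $D!(\theta_i-\theta_j)$. Exposing the
variables of one monomial in turn, we see that outside a set of $t$ too small
to affect (a),
\[
|\gamma_Q(t)|H\approx N^{c-\eps}\rho^D=N^\la\rho^{-1/2}\ge N^{\la+\eps}.
\]
Then also $|\gamma_Q(t)|\lessapprox N^{\la-1}\rho^{-3/2}\le N^{\la-1/4}$. Fix
such a $t$ for which the inner average in (a) is large, and list the slopes
as $\gamma_1,\ldots,\gamma_s$.

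Replace $h$ by $h+h_1+\dots+h_s$ and $x$ by $x-\sum_i\gamma_ih_i$. Average
over $h_i\in[H']$, where $H'\approx H$ and $H'/H$ is sufficiently small. The
factor with slope $\gamma_i$ no longer depends on $h_i$. By \eqref{eq:box},
the box norm of $F_0$ along the progressions $\gamma_i[H']$ is large. As $F_0$
is $\la$-smooth and $|\gamma_i|\lessapprox N^{\la-1/4}$, we may replace these
progressions by intervals of lengths $|\gamma_i|H'\gtrapprox N^{\la+\eps}$.
Finally, we lower all the scales to $\ell$.
\end{proof}

\subsection{Raising the scale}
We prove \eqref{eq:descent}. Assume $\mathbf P(\la')$. For a nonempty set
$\cJ\subset\{0,\ldots,m\}$, call a tuple of $\la$-smooth functions
\emph{$\cJ$-admissible} if $F_i$ is $\la'$-smooth for $i\notin\cJ$ and
$\Lambda(F_0,\ldots,F_m)$ is large. We show by induction on $|\cJ|$ that, for
some bounded $s$,
\begin{equation}\label{eq:claim}
\|F_j\|_{U^s(L)}\text{ is large for every $\cJ$-admissible tuple and every }
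j\in\cJ.
\end{equation}
The case $\cJ=\{0,\ldots,m\}$ is $\mathbf P(\la)$.

Let $\cJ=\{j\}$. If $\Delta'\lessapprox1$ is big enough, shifts of size
$\ell/\Delta'$ barely change the other functions. So we may replace $F_j$ by
$F_j*\pi_{\ell/\Delta'}$, which is $\la'$-smooth. Now $\mathbf P(\la')$ gives
\eqref{eq:claim}, because convolution with a probability measure does not
increase box norms.

Let $|\cJ|\ge2$. Write $\|\cdot\|_{a,b}$ for the box norm with $a$ scales
equal to $\ell$ and $b$ scales equal to $L$. By Lemma \ref{lem:pet}, the
statement \eqref{eq:claim} holds with some $\|\cdot\|_{a,b}$, $a,b\ge1$, in
place of $U^s(L)$. We show that it then holds with $\|\cdot\|_{a-1,b'}$ for a
bounded $b'$. After $a$ repetitions this finishes the induction.

Take a $\cJ$-admissible tuple and distinct $j,j'\in\cJ$. Put
\[
\Phi_n(x):=\prod_{i\ne j'}F_i(x+b_i(n)-b_{j'}(n)),\qquad
\cD:=\E_{n\in I}\Phi_n.
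\]
The function $\cD$ is $\la$-smooth. Replacing $F_{j'}$ by $\overline\cD$ turns
the form into $\|\cD\|_2^2\ge|\Lambda(F_0,\ldots,F_m)|^2$. The new tuple is
therefore $\cJ$-admissible, and $\|\cD\|_{a,b}$ is large. Single out one scale
$\ell$, and let $h,h'$ range over the other $e:=a-1+b$ scales. For some fixed
$h'$,
\[
\E_h\E_x\,\partial_{h,h'}\cD(x)\,u_h(x)\quad\text{is large,}\qquad
u_h:=\overline{\partial_{h,h'}\cD}*\pi_\ell*\pi_\ell.
\]
Each $u_h$ is $\la'$-smooth. All factors of $\partial_{h,h'}\cD(x)$ other than
$\cD(x+h_1+\dots+h_e)$ are independent of some $h_i$. Expand that one factor
as an average over $n$. For fixed $x$ and $n$ apply \eqref{eq:box} to
$\phi(h)=\Phi_n(x+h_1+\dots+h_e)u_h(x)$, and then use H\"older's inequality in
$x$ and $n$. We find that
\[
\E_{h^0,h^1}\Lambda(F'_0,\ldots,F'_m)\quad\text{is large,}
\]
where $F_i':=\partial_{h^0,h^1}F_i$ for $i\ne j'$, and $F'_{j'}$ is a product
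of $2^e$ functions $u_h$ or $\overline{u_h}$. In particular $F'_{j'}$ is
$\la'$-smooth. So, for a large proportion of $(h^0,h^1)$, the tuple $(F_i')$
is $(\cJ\setminus\{j'\})$-admissible. By induction,
$\|\partial_{h^0,h^1}F_j\|_{U^s(L)}$ is large for these $(h^0,h^1)$. Averaging
the $2^s$-th powers shows that $\|F_j\|_{a-1,b+s}$ is large.

This proves \eqref{eq:claim}, hence \eqref{eq:descent} and Proposition
\ref{prop:gowers}. \qed

\section{Proof of Theorem \ref{thm:WW}. A uniform Wiener--Wintner estimate}
\label{sec:WW}

\begin{thm}\label{thm:WW}
There is $\kappa=\kappa(c,r)>0$ such that, for $N$ sufficiently large and
$3\le\Delta\le\exp((\log N)^\kappa)$, every $1$-bounded $\Delta$-Lipschitz
function $F$ on $\G$ satisfies
\[
W_{r,\Delta}(F;\sigma)\le1/\Delta.
\]
\end{thm}

The integer $s_0$ of Proposition \ref{prop:gowers} depends on $\eps$. So
$\eps$ must be chosen independently of $s_0$, and this is the purpose of the
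next lemma. The exponent $A$ may depend on $s_0$.

\subsection{Linear independence of fractional powers}

\begin{lem}\label{lem:wronsk}
Let $\eps$ be small in terms of $c$ and $r$. Let $J$ be an interval with
$|J|\approx L$, and let $x_1,x_2$ satisfy $J-x_j\subset[N^c,(2N)^c]$ and
$|x_1-x_2|\gtrapprox N^c$. Let $Q_1,Q_2\in\Z[n]$ have degree less than $c$,
let $\tau_1,\tau_2\in[0,1]$, and let $P$ be a real polynomial of degree at
most $r$. If
\[
\big|Q_1(\tau_1+(y-x_1)^{1/c})-Q_2(\tau_2+(y-x_2)^{1/c})-P(y)\big|
\lessapprox1\quad\text{on }J,
\]
then $Q_1$ is constant.
\end{lem}

\begin{proof}
Put $d:=\fl c$, $z:=yN^{-c}$ and $z_j:=x_jN^{-c}$, so that $z-z_j\in[1,2^c]$.
The function inside the modulus is
\[
\varphi(z)=\sum_{j=1}^2\sum_{i=1}^d\alpha_{ij}(z-z_j)^{i/c}
+(\text{a polynomial of degree at most }r).
\]
Let $\alpha:=\max|\alpha_{ij}|$. If $Q_1$ is not constant, then $\alpha\ge N$.

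The derivatives of order $r+1$ of the $2d$ functions $(z-z_j)^{i/c}$ are
linearly independent, as their singularities show. Their Wronskian is
therefore not identically zero. It is a product of powers of $z-z_1$ and
$z-z_2$, times $\Pi\big(\frac{z-z_2}{z-z_1}\big)$, where $\Pi$ is a nonzero
polynomial depending only on $c$ and $r$. As $z$ runs over the left half of
$N^{-c}J$, the argument of $\Pi$ covers an interval of length at least
$\beta:=N^{-(2D+3)\eps}$. So the Wronskian has modulus $\gtrsim\beta^C$ at
some such $z$, with $C=C(c,r)$. By Cramer's rule,
$|\varphi^{(l)}(z)|\gtrsim\alpha\beta^C$ for some $r<l\le r+2d$.

On the other hand, the $l$-th finite difference with step $h:=\beta^{C+1}$
gives
\[
|\varphi^{(l)}(z)|\lesssim h^{-l}\sup_{N^{-c}J}|\varphi|+\alpha h.
\]
Hence $\alpha\lessapprox\beta^{-C'}$ with $C'=C'(c,r)$. For small $\eps$ this
forces $\alpha<N$.
\end{proof}

\subsection{Nilsequences on short intervals}
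Fix an integer $V$ with $q\lessapprox V\le q$. For a sequence $\theta$, an
interval $J$ with $|J|\lesssim L$ and $x\in\R$, define
\[
B_x(\theta;J):=\frac{N^c}L\int\ind_J(x+t)\,\theta_V^\sharp(x+t)\,d\sigma(t).
\]
By \eqref{eq:mass}, $|B_x(\theta;J)|\lesssim\|\theta\|_\infty$. Points $x+t$
within distance $O(1)$ of the endpoints of $J$ contribute negligibly.

A \emph{bad configuration} consists of
\begin{itemize}
\item a nilsequence $\psi$ of degree at most $s_0$ and an interval $J$ with
$|J|\lesssim L$;
\item a set $E\subset\R$ of outer measure $\gtrapprox N^c$;
\item for each $x\in E$, a nilsequence $\xi_x$ of degree at most $r$ such that
$B_x(\psi\xi_x;J)$ is large.
\end{itemize}
All bounds are uniform in $x$. We denote the underlying groups by $G,G_x$ and
the polynomial sequences by $g,g_x$. The configuration has \emph{step $s$} if
all these groups have step at most $s$. By \eqref{eq:mass} we have
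$|J|\approx L$. After removing a set of measure $O(L)$ from $E$, we may assume
that $J-x\subset[(N+1)^c,(2N-1)^c]$ for all $x\in E$.

\begin{lem}\label{lem:char}
Consider a bad configuration of step $s$ in which $\psi$ and $\xi_x$ have
frequencies $\chi$ and $\chi_x$. After passing to a subset of $E$ of outer
measure $\gtrapprox N^c$, the following holds for each $x\in E$. The frequency
$\chi+\chi_x$ on $G\times G_x$ has a reducing family for which every
$\eta\circ(g,g_x)$ is tame on $qJ$.
\end{lem}

\begin{proof}
\step1 Fix $x\in E$. For some $\tau=\tau_x$, the quantity $B_x$ remains large
with $\nu_\tau$ in place of $\sigma$. Let $I$ be the interval of integers
$n\in(N,2N]$ with $x+(n-\tau)^c\in J$, and put $H:=|I|$. Then
$H\approx N^{1-(2D+2)\eps}$. Taking $\eps$ small, we have
\begin{equation}\label{eq:H}
H\ge N^{3/4},\qquad H^{\lceil c\rceil}\ge N^{c+\eps}.
\end{equation}
Choose integers $1=a_1\le\dots\le a_l$, with $l=O(A)$, such that
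$a_{i+1}\le N^{1/2}a_i$ and $a_l=\fl{V/(H\Delta')}$. If $\Delta'\lessapprox1$
is big enough, shifts by $a\cdot u=\sum_ia_iu_i$ with $u\in[H]^l$ barely
change the smoothing in $B_x$. We insert these shifts, use \eqref{eq:round}
and fix the smoothing variable. We obtain that
\[
\E_{n\in I}\E_{u\in[H]^l}\,(\psi\xi_x)(p(n)+a\cdot u)\quad\text{is large,}
\]
where $p\in\Z[n]$ has degree at most $D_0$ and
\begin{equation}\label{eq:p}
p(n)/q=x+(n-\tau)^c+O(1)\quad
\text{for real $n$ with }\operatorname{dist}(n,I)\le1.
\end{equation}
By (N3) we get a reducing family for $\chi+\chi_x$. Multiply its members by a
bounded integer to clear denominators. Then, for each member $\eta$, the
polynomial $R_x:=\eta\circ(g,g_x)$ has degree at most $s_0$ and
\begin{equation}\label{eq:tame}
R_x(p(n)+a\cdot u)=Z(n,u)+S(n,u),
\end{equation}
where $Z$ has integer coefficients and $S$ has oscillation $\lessapprox1$ on
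the convex hull of $I\times[H]^l$.

\step2 We claim that there are a real polynomial $\rho_x$ and a polynomial
$Q_x\in\Z[n]$ of degree less than $c$ such that
\begin{gather}
R_x(m)-\rho_x(m/q)\in\Z[m],\qquad|\rho_x'|\lessapprox1\text{ on }J,
\label{eq:lift}\\
\rho_x(y)-Q_x(\tau+(y-x)^{1/c})\text{ has oscillation $\lessapprox1$ on }J.
\label{eq:osc}
\end{gather}
For $n\in I$ and $j\ge1$ let $\alpha_j(n):=R_x^{(j)}(p(n))/j!$. Comparing the
coefficients of $u_i^j$ in \eqref{eq:tame} gives
$\|a_i^j\alpha_j(n)\|\lessapprox H^{-j}$. It follows by induction on $i$ that
$\|\alpha_j(n)\|\lessapprox(a_iH)^{-j}$. Indeed, this bound and \eqref{eq:H}
give $a_{i+1}^j\|\alpha_j(n)\|<1/2$, so that
$\|a_{i+1}^j\alpha_j(n)\|=a_{i+1}^j\|\alpha_j(n)\|$. Since $a_lH\approx q$, we
arrive at
\begin{equation}\label{eq:alpha}
\|\alpha_j(n)\|\lessapprox q^{-j},\qquad n\in I.
\end{equation}

Fix $n_0\in I$. In the Taylor expansion of $R_x$ at the integer $p(n_0)$,
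subtract the nearest integer from each nonconstant coefficient. Call the
result $R^\flat$, and put $\rho_x(y):=R^\flat(qy)$. For $n\in I$ we have
$|p(n)-p(n_0)|\lesssim qN^c$. So \eqref{eq:alpha} gives
$|(R^\flat)'(p(n))|\lessapprox q^{-1}N^{cs_0}$, which is less than $1/2$ if
$A>cs_0$. But $(R^\flat)'(p(n))\equiv\alpha_1(n)\pmod1$, and therefore
$|(R^\flat)'(p(n))|\lessapprox q^{-1}$. By \eqref{eq:p} and Lagrange
interpolation, $|\rho_x'|\lessapprox1$ on the concentric triple of $J$. This
proves \eqref{eq:lift}.

Setting $u=0$ in \eqref{eq:tame} gives an identity of polynomials
$\rho_x(p(n)/q)=Q_x(n)+S(n,0)$ with $Q_x\in\Z[n]$. The oscillation of $Q_x$ on
the convex hull of $I$ is $\lessapprox L$. Its leading coefficient is an
integer, so $H^{\deg Q_x}\lessapprox N^c$, and \eqref{eq:H} shows that
$\deg Q_x<c$. Evaluating the identity at the real point
$n=\tau+(y-x)^{1/c}$ and using \eqref{eq:p}, we obtain \eqref{eq:osc}.

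\step3 There are $\lessapprox1$ possibilities for the list of restrictions to
$G$ of the characters in a reducing family. Pass to a subset of $E$, of outer
measure $\gtrapprox N^c$, on which this list is constant. Every $x$ in this
subset has a partner $x'$ in it with $|x-x'|\gtrapprox N^c$.

For corresponding members of the two families, the contributions of $g$
cancel in $R_x-R_{x'}$. Hence $R_x-R_{x'}$ has degree at most $r$. Suppose
that $\rho_x-\rho_{x'}$ had degree $j>r$. By the first part of
\eqref{eq:lift}, its leading coefficient would be a nonzero integer multiple
of $q^j$. By the second part, that coefficient is $\lessapprox|J|^{1-j}$.
This is impossible, so $\deg(\rho_x-\rho_{x'})\le r$.

Now \eqref{eq:osc} and Lemma \ref{lem:wronsk} show that $Q_x$ is constant.
Therefore $\rho_x$ has oscillation $\lessapprox1$ on $J$, and $R_x$ is tame on
$qJ$.
\end{proof}

\begin{prop}\label{prop:nobad}
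There is no bad configuration.
\end{prop}

\begin{proof}
We use induction on the step $s\le s_0$. By (N2) and the pigeonhole principle
we may assume that $\psi$ and $\xi_x$ have frequencies $\chi$ and $\chi_x$. We
apply Lemma \ref{lem:char}.

Let $s=1$, and fix $x\in E$ and a small $\delta\approx1$. By (N4) we can cut
$qJ$ into $\lessapprox1$ intervals, on each of which $\psi\xi_x$ is within
$\delta$ of a combination of $\lessapprox1$ indicators of residue classes with
moduli $\lessapprox1$. The smoothing of such an indicator is constant up to
$O(1/V)$. By \eqref{eq:mass} we get $|B_x(\psi\xi_x;J)|\lesssim\delta$, which
is a contradiction if $\delta$ is small enough.

Let $s\ge2$. We first lower the step of $\psi$. Fix $x_0\in E$. By (N2) there
are $\lessapprox1$ nilsequences $\zeta_j$, built on $g_{x_0}$, with frequency
$\chi_{x_0}$ and $\sum_j|\zeta_j|^2=1$. Write
\[
\psi\xi_x=\sum_j(\psi\zeta_j)\,(\overline{\zeta_j}\xi_x).
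\]
The reducing family at $x_0$ allows us to apply (N4) to each $\psi\zeta_j$.
Pigeonholing over $j$, over the subinterval and over the term in (N4), we
obtain a new bad configuration. In it $\psi$ has step at most $s-1$. The new
$\xi_x$ is $\overline{\zeta_j}\xi_x$; it has degree at most $r$, step at most
$s$, and a frequency, which we again call $\chi_x$.

Next we lower the step of $\xi_x$. Apply Lemma \ref{lem:char} once more, now
with $G_{(s)}$ trivial. Consider those linear combinations of the reducing
family at $x$ which vanish on $G$. By Cramer's rule they have a basis of
integer combinations with coefficients $\lessapprox1$. The members of this
basis are horizontal characters of $G_x$, and their compositions with $g_x$
are tame on $qJ$. By linear duality, their common kernel is the projection to
$G_x$ of the common kernel of the whole family. An $s$-fold commutator in
$G\times G_x$ has trivial first coordinate, so these characters form a
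reducing family for $\chi_x$.

Apply (N4) to $\xi_x$, using the same partition of $J$ for all $x$, and
pigeonhole over the subinterval. The degree of $\xi_x$ does not increase, so
we obtain a bad configuration of step $s-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:WW}}
Suppose that $W_{r,\Delta}(F;\sigma)>1/\Delta$. Let $\Xi_x$ and $F_1$ be given
by Lemma \ref{lem:dual}. By part (i) of that lemma and Proposition
\ref{prop:gowers}, the norm $\|F_1\|_{U^{s_0+1}(L)}$ is large. Part (ii) gives
an interval $J$ with $|J|\lesssim L$ and $\Psi=\psi_U^\sharp$ of degree at
most $s_0$ such that
\[
\int_\R\Big|\int\ind_J(x+t)\Psi(x+t)\Xi_x(t)\,d\sigma(t)\Big|\,dx
\gtrapprox L.
\]
The integrand is $O(LN^{-c})$, and it vanishes outside an interval of length
$O(N^c)$. Regard $\Xi_x(t)$ as a smoothed nilsequence evaluated at $x+t$, and
apply \eqref{eq:prod} with a sufficiently small $V\approx q$. Fix the shift of
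$\psi$ by averaging. Then choose the shift of the second factor separately for
each $x$. This produces a bad configuration, contrary to Proposition
\ref{prop:nobad}. \qed

\section{Proof of Theorem \ref{thm:comp}. Comparison with continuous averages}
\label{sec:comp}

Fix $k$ and take $r:=k+1$. For a measure $v$ with $|v|\le\nu+w$ put
$\cM_0(v):=|v(\R)|$ and
\[
\cM_j(v):=\sup_F\E_{x\in\G}\,\cM_{j-1}\big(F(x+\cdot)\,v\big),
\]
where $F$ ranges over the $1$-bounded $\Delta$-Lipschitz functions on $\G$.

\begin{lem}\label{lem:ind}
Let $0\le j\le k$. If $\cM_j(v)$ is large, then $\int\Xi\,dv$ is large for
some smoothed nilsequence $\Xi$ of degree at most $j+1$.
\end{lem}

\begin{proof}
For $j=0$ take $\Xi=1$. Let $j\ge1$. The induction hypothesis, applied to the
measures $F(x+\cdot)v$, shows that $W_{j,\Delta'}(F;v)$ is large for some
regular $F$ and some $\Delta'\lessapprox1$. Take $\Xi_x$ and $F_1$ from Lemma
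\ref{lem:dual}, and put $F_h(y):=F_1(y)\overline{F_1(y+h)}$. By part (i) of
that lemma and the Cauchy--Schwarz inequality in $t$,
\[
\E_{h\in\G}\E_{x\in\G}\int F_h(x+t)\,\Xi_x(t)\overline{\Xi_{x+h}(t)}\,
d(\nu+w)(t)\quad\text{is large.}
\]
Write $\nu+w=\sigma+2w$. By \eqref{eq:prod} and Theorem \ref{thm:WW}, applied
for each $h$ with a bigger parameter, the contribution of $\sigma$ is at most
half of the total. So, for a large proportion of $h$, there are $x$ and a
smoothed nilsequence $\Xi$ of degree at most $j$ for which
$\int F_h(x+t)\Xi(t)\,dw(t)$ is large.

For such $h$ the norm $\|F_h\|_{U^{j+1}(Y)}$ is large. Indeed, the density of
$w$ is monotone and $\simeq1/Y$. By partial summation, $F_h(m/q)$ correlates
with a nilsequence on an interval of length between $qY/\Delta''$ and $qY/2$,
for some $\Delta''\lessapprox1$. By (N1), its restriction to this interval has
large $U^{j+1}(\Z/qY\Z)$ norm. We remove the cutoff by approximating it in
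$L^1$ by a Fej\'er mean of degree $\lessapprox1$, since the norm is invariant
under modulations. As $F_h$ is Lipschitz, we can pass from the grid to $\G$.

Averaging over $h$ shows that $\|F_1\|_{U^{j+2}(Y)}$ is large. By Lemma
\ref{lem:dual}(ii) there are $x$, $J$ and a smoothed nilsequence $\Psi$ of
degree at most $j+1$ such that
\[
\int\ind_J(x+t)\Psi(x+t)\Xi_x(t)\,dv(t)\quad\text{is large.}
\]
By \eqref{eq:mass}, the cutoff can be approximated in $L^1(\nu+w)$ by a
$Y$-periodic trigonometric polynomial of degree $\lessapprox1$ with bounded
coefficients. Pick one of its terms and apply \eqref{eq:prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
\step1 Let $\Delta:=\exp((\log N)^\kappa)$ with $\kappa$ small. If
$\cM_k(\sigma)>1/\Delta$, then Lemma \ref{lem:ind} contradicts Theorem
\ref{thm:WW}, applied with $F=1$ and a bigger parameter. Hence
$\cM_k(\sigma)\le1/\Delta$.

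\step2 Let $\fl v$ be the push-forward of $v$ under $t\mapsto\fl t$, and put
$\rho:=\Delta^{-1/(k+1)}$. We show by induction on $j\le k$ that
\begin{equation}\label{eq:transfer}
\cN_j(\fl v)\le(2/\rho)^j\cM_j(v)+O(\rho),\qquad|v|\le\nu+w.
\end{equation}
The case $j=0$ is trivial. The weight $\fl v$ is supported in $[0,Y/2]$. In
the definition of $\cN_j$, replace $x$ by $T^ax$ and average over $a\in[Y/2]$.
This gives
\[
\cN_j(\fl v)\le2\sup_f\E_{a\in[Y]}\,\cN_{j-1}\big(f(a+\cdot)\fl v\big),
\]
where $f$ ranges over the $1$-bounded $Y$-periodic sequences. The function
$F(y):=\E_{u\in[0,\rho]}f(\fl{y+u})$ is $\Delta$-Lipschitz. For $u\in[0,\rho]$
we have $F(a+u+t)=f(a+\fl t)$ unless $\{t\}\ge1-2\rho$. These exceptional $t$
have $(\nu+w)$-measure $O(\rho)$, because $n^c$ is equidistributed modulo one
with a power saving, by van der Corput's estimates. So we may replace
$f(a+\cdot)\fl v$ by $\fl{F(a+u+\cdot)v}$ at a cost $O(\rho)$. Apply the
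induction hypothesis and average over $u$. Since
$\E_{a\in[Y]}\E_{u\in[0,\rho]}\,\phi(a+u)\le\rho^{-1}\E_\G\phi$ for
$\phi\ge0$, we obtain \eqref{eq:transfer}. In particular,
\begin{equation}\label{eq:block}
\cN_k(\fl\sigma)\lesssim\Delta^{-1/(k+1)}.
\end{equation}

\step3 Split $(0,N]$ into the blocks $(M,2M]$ with $M=\fl{N/2^i}\ge\sqrt N$,
$i\ge1$, and a remainder of total length $O(\sqrt N)$. Apply \eqref{eq:block}
to each block, with weight $M/N$, and estimate the remainder trivially. After
decreasing $\kappa$ we obtain the theorem.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:Lp}. Ergodic theorems}
\label{sec:erg}

If the Ces\`aro means of a sequence $u$ converge, then integration by parts
shows that $N^{-1}\int_0^Nu(\fl{t^c})\,dt$ converges to the same limit. Put
$N_j:=\fl{e^{\sqrt j}}$, so that $N_{j+1}/N_j\to1$. By linearity we may assume
that all $f_i$ are nonnegative. Then the sums in Theorem \ref{thm:main}
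increase with $N$, and it is enough to prove convergence along $N_j$. In view
of the theorems of Rudolph and Demeter stated in the introduction, it remains
to show that, successively almost everywhere,
\begin{equation}\label{eq:null}
\lim_{j\to\infty}\sum_mv_{N_j}(m)\prod_{i=1}^kf_i(T_i^mx_i)=0.
\end{equation}
By Theorem \ref{thm:comp}, the sequence $\cN_k(v_{N_j})$ decays faster than
any power of $j$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $|f_i|\le1$. Suppose that weights $u_j$ satisfy
$\sum_j\cN_l(u_j)<\infty$. For every system and every $1$-bounded $f$, the
definition of $\cN_l$ and monotone convergence give
\[
\sum_j\cN_{l-1}\big(m\mapsto u_j(m)f(T^mx)\big)<\infty
\quad\text{for almost every }x.
\]
Start with $u_j=v_{N_j}$ and $l=k$, and apply this $k$ times. Each null set is
chosen before the later systems are. At $l=0$ we obtain \eqref{eq:null}.
\end{proof}

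\begin{proof}[Proof of Theorem \ref{thm:Lp}]
For \eqref{eq:null} we may assume that $1<p_i<\infty$ and
$\|f_i\|_{p_i}\le1$. Put $u_{j,x}(m):=v_{N_j}(m)f_1(T_1^mx)$. Truncating $f_1$
at height $R$ gives
\[
\int_{X_1}\cN_1(u_{j,x})\,d\mu_1(x)\le R\,\cN_2(v_{N_j})+2R^{1-p_1},\qquad
\int_{X_1}\|u_{j,x}\|_{\ell^1}\,d\mu_1(x)\le2.
\]
Take $R$ to be a large power of $j$ and use the Borel--Cantelli lemma. For
almost every $x$, we find that $\cN_1(u_{j,x})$ decays faster than any power
of $j$, and that $\|u_{j,x}\|_{\ell^1}\lesssim_xj^2$. Fix such an $x$. For any
second system, truncating $f_2$ at height $R:=j^{4/(p_2-1)}$ gives
\[
\int_{X_2}\Big|\sum_mu_{j,x}(m)f_2(T_2^my)\Big|\,d\mu_2(y)
\le R\,\cN_1(u_{j,x})+R^{1-p_2}\|u_{j,x}\|_{\ell^1}\lesssim_{x,p_2}j^{-2}.
\]
This is summable in $j$, and \eqref{eq:null} follows.
\end{proof}

\end{document}
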